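\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{natbib}

\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\noindent{\it Proof.} }{\hfill$\blacksquare$\par}

\begin{document}

\title{A Short Proof of the Taxation Principle\\ for Liability Design}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Can a regulator gain by asking a firm what it knows about a product before the
firm tests it? Poggi and Strulovici show that she cannot: every admissible
liability mechanism is outcome-equivalent to a single tariff. This note gives a
short proof of their theorem, in which (i) the tariff is one formula, the lowest
penalty on the menu when the evidence is favorable and the liability cap
otherwise, (ii) no auxiliary mechanism or comparison of pooled types is needed,
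and (iii) all deviations, with or without thresholds, are ruled out using only
Wald's identities and a comparison of slopes.
\end{abstract}

\section{Introduction}

A court that hears a product-liability case usually meets the manufacturer only
after the harm is done. It can read the test results on which the launch was
based. It cannot go back and offer the manufacturer a menu of penalty schedules
before the tests began.

\citet{PS} show that, in a Brownian version of the testing problem of
\citet{Wald}, nothing is lost. By their Theorem~1, whatever an admissible menu
achieves can be achieved by one schedule, or {\em tariff}, common to all firms.

Their proof raises each schedule to the liability cap everywhere except at one
launch threshold, argues that types with the same threshold pay the same
penalty, and pastes the resulting schedules together. The reader is left to
check that the pasted tariff works, having been told earlier, without proof,
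that the firm's problem is solved by cutoffs.

The difficulty lies in this check. A menu forces the firm to pick a schedule
before it sees any evidence. A single tariff lets it collect one type's discount
after some test results and another type's discount after others.

The proof given here replaces the construction by a formula and makes the check
immediate. Evidence starts at zero, and negative evidence is good news. Charge
the {\em lowest} penalty on the menu at or below zero, and the cap above zero. A
firm that tests until the evidence leaves an interval can reach only one
discounted level. It knows this level in advance, so it could have obtained the
discount from the menu.

If the reduction to cutoffs is granted, as in the original proof, this is the
whole argument. So that nothing is taken for granted, Lemma~\ref{lem} proves the
reduction for every tariff. It needs no value function, no regularity of the
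tariff, and no existence theorem for optimal stopping times.

The ingredients have precedents. Charging the lowest price on the menu is the
usual device behind the Taxation Principle (\citealp{Hammond,Rochet}), and the
use of the cap to deter deviations comes from \citet{PS}. Lemma~\ref{lem} is a
form of the classical link between one-dimensional stopping and concave
majorants (\citealp{DY,DK}). Its proof bounds the payoff by a martingale, in the
spirit of \citet{BL}, after writing the sampling cost as a function of the final
evidence, as in \citet{MS}. None of these results is invoked. The contribution
is to cut the lower envelope of the menu at zero, which lets these ideas combine
into a short and complete proof.

\section{Model}

The model is that of \citet{PS}. A product is either risky ($y=1$) or safe
($y=0$). The firm's type $\theta\in\Theta\subset[0,1]$ is the prior probability
that it assigns to $y=1$. The set $\Theta$ is arbitrary.

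{\bf Information structure:} The firm watches the evidence
\[X_t=(2y-1)t+\sigma B_t,\]
where $B$ is a standard Brownian motion independent of $y$, so that $X_0=0$. A
{\em strategy} $(\tau,d)$ consists of a stopping time of $X$ and an
$\mathcal F^X_\tau$-measurable decision to launch ($d=1$) or abandon ($d=0$).
Testing costs $c>0$ per unit of time. As usual, the firm considers only
strategies whose expected cost is finite.

{\bf Payoffs:} A {\em tariff} is a function $\psi:\R\to(-\infty,l]$, where $l>0$
is the liability cap. Launching earns $\pi>0$. If the launched product is risky,
damage occurs and the firm pays $\psi(X_\tau)$. The expected payoff of type
$\theta$ is thus
\[W_\theta(\tau,d;\psi)=E\big[d(\pi-y\psi(X_\tau))-c\tau\mid\theta\big].\]
The regulator's objective plays no role in what follows.

{\bf Wald's identities:} Let $P_y$ and $E_y$ denote probability and expectation
given $y$, and let $z(x)=e^{2x/\sigma^2}$. If $E_0\tau$ and $E_1\tau$ are
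finite, then
\begin{equation}\label{wald}
E_0\tau=-E_0X_\tau,\qquad E_1\tau=E_1X_\tau,\qquad E_1Y=E_0[z(X_\tau)Y]
\end{equation}
for every $\mathcal F^X_\tau$-measurable $Y$ whose $P_1$-expectation exists
(\citealp[Chapter~III]{Siegmund}). The first two identities say that $B_\tau$
has mean zero, and the third that $z(X_\tau)$ is the likelihood ratio.

\section{Preliminary Analysis: Interval Strategies}

An {\em interval strategy} stops as soon as $X$ is outside $(a,b)$, for some
$a\le0<b$, and takes a decision that depends only on the exit point. When $a=0$,
it stops at once. Its expected duration is finite in both states.

\begin{lemma}\label{lem}
Fix a type $\theta$, a tariff $\psi$ and a number $U$. If no interval strategy
earns more than $U$, then no strategy does.
\end{lemma}

\begin{proof}
Since $\psi\le l$, monotone convergence shows that the payoff of
$(\tau\wedge n,\,d\,\mathbf 1_{\tau\le n})$ tends to that of $(\tau,d)$. It
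therefore suffices to consider strategies to which \eqref{wald} applies. For
these,
\[W_\theta(\tau,d;\psi)=E_0\,G(X_\tau,d)\qquad\text{and}\qquad E_0\,s(X_\tau)=0,\]
where $s(x)=z(x)-1$, which has the sign of $x$, and
\[G(x,d)=(1-\theta)(d\pi+cx)+\theta z(x)\big(d(\pi-\psi(x))-cx\big).\]
Let $h(x)=\max_d G(x,d)-U$. Stopping at once shows that $h(0)\le0$. For $a<0<b$,
the identity $E_0\,s(X_\tau)=0$ shows that $X$ exits $(a,b)$ at $a$ and at $b$
with $P_0$-probabilities proportional to $s(b)$ and $-s(a)$. Taking the best
decision at each end, the hypothesis gives $s(b)h(a)-s(a)h(b)\le0$, that is,
\[\frac{h(b)}{s(b)}\le\frac{h(a)}{s(a)}.\]
Hence $\lambda=\sup_{b>0}h(b)/s(b)$ is finite and $h\le\lambda s$ on all of
$\R$. In other words,
\begin{equation}\label{line}
G(x,d)\le U+\lambda s(x)\qquad\text{for all $x$ and $d$.}
\end{equation}
Evaluating at $(X_\tau,d)$ and applying $E_0$ yields
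$W_\theta(\tau,d;\psi)\le U$.
\end{proof}

Intuitively, the firm chooses a distribution for the likelihood ratio subject to
one constraint, that its mean be one. Two-point distributions suffice to
determine the multiplier $\lambda$ of this constraint.

\section{Incentive Compatibility}

A {\em direct liability mechanism} is a menu
$M=\{(\tau_\theta,d_\theta,\psi_\theta)\}_{\theta\in\Theta}$ that assigns a
strategy and a tariff to each report. It is a {\em tariff mechanism} if all its
tariffs coincide. Write $U_\theta=W_\theta(\tau_\theta,d_\theta;\psi_\theta)$.

\begin{definition}
$M$ is {\em incentive compatible} if $W_\theta(\tau,d;\psi_r)\le U_\theta$ for
every type $\theta$, report $r\in\Theta$ and strategy $(\tau,d)$. It is {\em
admissible} if, in addition, each $(\tau_\theta,d_\theta)$ launches when $X$
falls to a threshold $\underline x_\theta$ or below and abandons when $X$ rises
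to a threshold $\bar x_\theta\ge\underline x_\theta$ or above.
\end{definition}

Since $X$ is continuous and starts at zero, type $\theta$ can launch in an
admissible mechanism only at the level $\min\{\underline x_\theta,0\}\le0$. In
particular, $U_\theta$ is finite.

\begin{definition}
Two incentive-compatible mechanisms are {\em outcome-equivalent} if each type
follows the same strategy in both and almost surely pays the same penalty.
\end{definition}

\begin{theorem}[\citealp{PS}]\label{thm}
Every admissible direct liability mechanism is outcome-equivalent to a tariff
mechanism.
\end{theorem}

\begin{proof}
Set
\begin{equation}\label{tariff}
\psi(x)=\inf_{r\in\Theta}\psi_r(x)\quad\text{for }x\le0,
\qquad\qquad \psi(x)=l\quad\text{for }x>0.
\end{equation}
The infimum is finite. This is trivial if $\Theta=\{0\}$. Otherwise, an infinite
value at $x$ would let a type $\theta>0$ earn arbitrarily much in $M$, by
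choosing its report and launching on exit from $(x,1)$.

Fix $\theta$. The payoff of an interval strategy depends on the tariff only
through its values at $a$ and $b$, and is affine and nonincreasing in each. Since
$\psi(a)=\inf_r\psi_r(a)$ and $\psi(b)\ge\psi_r(b)$ for all $r$, such a strategy
satisfies
\[W_\theta(\tau,d;\psi)\le\sup_{r\in\Theta}W_\theta(\tau,d;\psi_r)\le U_\theta.\]
By Lemma~\ref{lem}, no strategy earns more than $U_\theta$ under $\psi$.

The prescribed strategy $(\tau_\theta,d_\theta)$ launches only where
$\psi\le\psi_\theta$, so replacing $\psi_\theta$ by $\psi$ can only lower its
realized penalty. As its payoff cannot rise above $U_\theta$, that penalty is
almost surely unchanged. The strategy therefore still earns $U_\theta$, and is
optimal.
\end{proof}

Types that share a threshold, launch at once, never launch, or know the state
require no separate treatment.\footnote{Types that share a threshold need not
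face the same penalty in $M$. If $\Theta=\{0,\theta\}$, $\psi_0\equiv l$ and
$\psi_\theta\equiv0$, both types launch at once and neither gains by
misreporting. The infimum in \eqref{tariff} takes care of such cases.}

As in the original statement, tariffs are not required to be regular. A Borel
tariff is nevertheless always available. For $\theta>0$, inequality \eqref{line}
with $d=1$ says that $\psi$ lies above a continuous function, and with $d=0$ it
does not involve $\psi$. The largest lower semicontinuous function below $\psi$
is therefore finite and also satisfies \eqref{line}, so the last paragraph of the
proof applies to it as well. Type $0$ is indifferent among all tariffs.

The following example is not needed for the proof. It explains why the infimum
in \eqref{tariff} stops at zero.

\subsection*{Example: Failure of the Uncut Envelope}

Let $\Theta=\{0,1\}$ and $l\ge\pi$. Type $0$ launches at once under any tariff.
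Fix $R>0$, and let $\psi_1$ equal $l$ except that $\psi_1(-1)=\pi-R$.

Under $\psi_1$, type $1$ profits from a launch only at $-1$. Launching there and
abandoning at $b\ge0$ earns it $Rf(b)-cT(b)$, where $f(b)\le e^{-2/\sigma^2}$ is
the probability of reaching $-1$ first and $T(b)$ is the expected duration. This
payoff is continuous in $b$, vanishes at $b=0$ and tends to $-\infty$. It thus
has a maximum $U\in[0,Re^{-2/\sigma^2}]$, and by Lemma~\ref{lem} no strategy does
better.

Now let $\psi_0$ equal $l$ except that $\psi_0(1)=\pi-U$. Type $1$ earns at most
$U$ under $\psi_0$, so the menu is admissible. Under $\min\{\psi_0,\psi_1\}$,
however, type $1$ can launch at both ends of $(-1,1)$ and earn
\[f(1)R+(1-f(1))U-cT(1)\ \ge\ U+f(1)\big(1-e^{-2/\sigma^2}\big)R-cT(1).\]
This exceeds $U$ when $R$ is large. The uncut envelope lets the firm combine two
discounts that the menu kept apart, and \eqref{tariff} removes one of them.

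\end{document}
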